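\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sltwo}{\mathfrak{sl}_{2}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the dual Garside length formulae]{A short proof of the dual Garside length formulae for homological and quantum representations}
\author{Claude}
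\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36, Secondary 20F10, 17B37}
\keywords{Braid group, Dual Garside length, Lawrence's representation, Quantum group}

\begin{document}

\begin{abstract}
Ito showed that the dual Garside length of a braid can be read from the exponents of one variable in Lawrence's representation, and in the braid action on generic Verma modules of $U_q(\sltwo)$. We give a short algebraic proof. When the variable is set to zero, the band generators act on vectors attached to chord diagrams by cutting chords, and a single inequality shows that these vectors never vanish.
\end{abstract}
\maketitle

\section{Introduction}

The dual Garside structure of Birman, Ko and Lee \cite{bkl} attaches three integers to a braid $\beta\in B_n$: the infimum $\inf\beta$, the supremum $\sup\beta$, and the dual Garside length $l(\beta)$. Krammer \cite{kra1} conjectured that they can be read from the matrix of $\beta$ in the Lawrence-Krammer-Bigelow representation, and Ito and Wiest \cite{iw} proved this. Ito \cite{ito} extended the result to all of Lawrence's representations $L_{n,m}$ with $m\geq2$, and to the representations $\rho^V_{n,m}$ on weight spaces of tensor powers of the generic Verma module of $U_q(\sltwo)$. This paper gives a simpler proof of Ito's theorems.

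For a non-zero matrix $A$ of Laurent polynomials in $x$, let $M_x(A)$ and $m_x(A)$ be the largest and the smallest exponent of $x$ that occurs in $A$. The formulae to be proved are
\begin{align*}
m_{\sq}(L_{n,m}(\beta))&=-m\sup\beta, & m_s(\rho^V_{n,m}(\beta))&=-2m\max\{\sup\beta,0\},\\
M_{\sq}(L_{n,m}(\beta))&=-m\inf\beta, & M_s(\rho^V_{n,m}(\beta))&=-2m\min\{\inf\beta,0\}.
\end{align*}
Each pair determines $l(\beta)$. The 2012 preprint of \cite{ito} omits one minus sign and the truncations at $0$. These corrections are necessary; see Remark \ref{rem:correct}.

Section \ref{sec:garside} recalls the dual Garside structure and Section \ref{sec:lawrence} recalls Lawrence's representation. In Section \ref{sec:quantum} we rewrite the $R$-matrix as a one-line rule in $q$-commuting variables, and check that Lawrence's representation obeys the same rule. The formulae are proved in Section \ref{sec:proof}.

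The proof in \cite{ito}, the only earlier one that we know, has three substantial inputs: the theorem of \cite{iw} on wall-crossing labelings of curve diagrams, Bigelow's key lemma \cite{big} extended to multiforks, and Kohno's comparison \cite{koh} of homological and quantum representations through the KZ equation. We use none of them, and we use no normal forms. The main point is that a dual-positive braid not divisible by the Garside element acts by a non-zero matrix when the variable is set to zero. We prove this by induction on a word in the band generators. Topology enters only to identify the matrices $L_{n,m}$. In particular the quantum formula is obtained directly from the $R$-matrix, which answers a question in the introduction of \cite{ito}.

Several ideas are borrowed. Setting a variable to zero on a positive monoid and tracking divisibility is Krammer's method \cite{kra1,kra2}. Licata and Queffelec \cite{lq} gave a ping-pong argument for the dual monoid in a categorical representation, where cancellation of coefficients is not an issue. Our inequality (D3) and Lemma \ref{lem:nonzero} are algebraic counterparts of Bigelow's extremal monomial argument \cite{big}. The sums \eqref{eq:fZ} have the shape of the quiver generating series used for tangles in \cite{sw}. Proposition \ref{prop:compare} is a form of Kohno's theorem. Its short proof, included for completeness, follows the way Felder and Wieczerkowski \cite{fw} and Martel \cite{mar} realize quantum group generators by adding an arc.

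\begin{convention}
Throughout, $n\geq2$ and $m\geq2$.
\begin{itemize}
\item Braids act on the left, and $\sigma_i$ is the anticlockwise half twist. Winding is counted positively in the clockwise direction.
\item The variables are $\sq,\st$ for Lawrence's representation and $q,s$ for the quantum representation. We identify them, and abbreviate, by
\[ x=s^{-2}=\sq^{-1},\qquad \tau=q^{2}=-\st^{-1},\qquad \K=\Q(q). \]
\item $\sgn$ denotes the sign of a real number, with $\sgn 0=0$.
\end{itemize}
\end{convention}

\section{Dual Garside length}\label{sec:garside}

For $1\leq i<j\leq n$ the \emph{band generator} $a_{ij}=a_{ji}$ is
\[ (\sigma_{i+1}\cdots\sigma_{j-1})^{-1}\sigma_i(\sigma_{i+1}\cdots\sigma_{j-1})=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}(\sigma_i\cdots\sigma_{j-2})^{-1}. \]
We read its indices modulo $n$, and write $a_c$ when $c=\{i,j\}$. A product of band generators is called \emph{dual-positive}, and $\beta\preccurlyeq\beta'$ means that $\beta'\beta^{-1}$ is dual-positive. Put $\delta=\sigma_1\cdots\sigma_{n-1}$ and
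\[ \inf\beta=\max\{k : \delta^k\preccurlyeq\beta\},\qquad \sup\beta=\min\{k:\beta\preccurlyeq\delta^k\}. \]
The \emph{dual Garside length} $l$ is the word length with respect to the braids $\gamma$ with $1\preccurlyeq\gamma\preccurlyeq\delta$. We use the following standard facts.

\begin{proposition}[\cite{bkl}; see also \cite{bdm}]\label{prop:bkl}\leavevmode
\begin{enumerate}
\item $\delta a_{ij}\delta^{-1}=a_{i+1,j+1}$. For distinct indices in cyclic order $i,j,k$ we have $a_{ij}a_{jk}=a_{jk}a_{ki}=a_{ki}a_{ij}$, and for distinct indices in cyclic order $i,j,k,l$ we have $a_{ij}a_{kl}=a_{kl}a_{ij}$.
\item Every non-empty set of band generators has a least upper bound for $\preccurlyeq$. That of the set of all band generators is $\delta$.
\item $\inf\beta$ and $\sup\beta$ are finite, and $l(\beta)=\max\{0,\sup\beta\}-\min\{0,\inf\beta\}$.
\end{enumerate}
\end{proposition}

A band generator $a=a_{ij}$ splits $\Z/n$ into the two cyclic intervals $(i,j]$ and $(j,i]$. Let $\hat k\in\{i,j\}$ be the last element of the interval that contains $k$. For a pair $c=\{k,l\}$ define a set of pairs
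\[ a[c]=\begin{cases}\{c\}&\text{if }\hat k=\hat l,\\ \bigl\{\{k,\hat k\},\{l,\hat l\}\bigr\}&\text{if }\hat k\neq\hat l,\end{cases} \]
where a ``pair'' with only one element is discarded.

\begin{lemma}\label{lem:divide}
Let $\gamma$ be dual-positive. If $a_d\preccurlyeq\gamma$ for every $d\in a[c]$, then $a_c\preccurlyeq\gamma a$.
\end{lemma}
\begin{proof}
This is clear for $c=\{i,j\}$. Otherwise we may assume by symmetry that $k$ lies in the open cyclic interval $(i,j)$. There are four cases.
\begin{itemize}
\item If $l\in(i,j)$, then $a[c]=\{c\}$ and $a_ca=aa_c$.
\item If $l=j$, then $a[c]=\{c\}$ and $a_ca=a_{ik}a_c$.
\item If $l=i$, then $a[c]=\{\{k,j\}\}$ and $a_{kj}a=aa_c$.
\item If $l\in(j,i)$, then $a[c]=\{\{k,j\},\{l,i\}\}$. The generators $a_{kj}$ and $a_{li}$ are distinct and commute, so their least upper bound is their product. Hence $a_{li}a_{kj}\preccurlyeq\gamma$, and $a_{li}a_{kj}a=a_{li}a_{ij}a_{ik}=a_{jl}a_{li}a_{ik}=a_{jl}a_{ik}a_c$.\qedhere
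\end{itemize}
\end{proof}

\section{Lawrence's representation}\label{sec:lawrence}

\subsection{Multiforks}

Let $D\subset\C$ be a round disc, centered on the real axis, with the points $p_k=k$ $(1\leq k\leq n)$ in its interior. Let $C$ be the space of unordered configurations of $m$ points in $D\setminus\{p_1,\dots,p_n\}$. Its base point consists of points $d_1,\dots,d_m$ on the upper half of $\partial D$, numbered from left to right. To a loop in $C$ assign $\sq^a\st^b$, where $a$ is its total winding number about the punctures and $b$ is the number of half-turns that the $m$ points make about one another. Let $\tC$ be the corresponding covering, with deck group $\langle\sq,\st\rangle$ and a fixed lift of the base point.

Consider $m$ disjoint oriented arcs in the punctured disc, together with a path in $C$ that carries $d_\mu$ to a point of the $\mu$-th arc for each $\mu$. The strands of this path are the \emph{handles}. The product of the arcs is an oriented submanifold of $C$, and the handles select a lift of it to $\tC$. If every arc joins two punctures, the arcs are called \emph{tines} and the lift is a \emph{multifork}. It defines a class in the locally finite homology $H^{\mathrm{lf}}_m(\tC)$.

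Let $E_{n,m}$ be the set of $\be\in\Z_{\geq0}^{n-1}$ with sum $m$. The \emph{standard multifork} $\bF_{\be}$ has $e_k$ parallel tines along the segment from $p_k$ to $p_{k+1}$, and its handles come down to the tines from above. The $\bF_{\be}$ form a basis of a $B_n$-invariant $\Z[\sq^{\pm1},\st^{\pm1}]$-module \cite{law,zh}. \emph{Lawrence's representation} $L_{n,m}$ is the action of $B_n$ written in this basis.

\begin{remark}
The side from which the handles arrive must be matched with the choice of $\delta$. Our picture is the mirror image of the one in \cite{iw}. It is the normalization under which $L_{n,m}$ has the same degrees as the quantum representation, as \cite{ito} requires, although the base point is placed on the lower side there. For handles arriving from below, a half-turn of the disc shows that Theorem \ref{thm:L} holds for the dual structure with Garside element $\sigma_{n-1}\cdots\sigma_1$.
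\end{remark}

\subsection{The noodle-fork pairing}

If all $m$ arcs end on $\partial D$, we call the lift a \emph{noodle}. It defines a class in $H_m(\tC,\partial\tC)$. For multiforks and noodles alike, the definition gives the \emph{handle rule}: if new handles differ from the old ones by a loop of value $\sq^a\st^b$, then the class is multiplied by $\sq^a(-\st)^b$. The sign records the reordering of the arcs.

The intersection pairing
\[ \langle N,F\rangle=\sum_{g\in\langle\sq,\st\rangle}(gN\cdot F)\,g\qquad \bigl(N\in H_m(\tC,\partial\tC),\ F\in H^{\mathrm{lf}}_m(\tC)\bigr) \]
is $B_n$-invariant and linear in $F$, and $\langle gN,F\rangle=g^{-1}\langle N,F\rangle$. For a noodle and a multifork, each intersection point in $C$ contributes, with its sign, the value of the loop that goes out along $F$ and returns along $N$.

\section{Quantum representation}\label{sec:quantum}

\subsection{The $R$-matrix in $q$-commuting variables}\label{sec:R}

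We follow Jackson and Kerler \cite{jk}, with scalars extended to $\K[s^{\pm1}]$. The generic Verma module $V$ has a basis $v_0,v_1,\dots$ with $Kv_j=sq^{-2j}v_j$, $Ev_j=v_{j-1}$ and $Ev_0=0$. The operator $E$ acts on $V^{\otimes n}$ through $\Delta(E)=E\otimes K+1\otimes E$. The generator $\sigma_r$ acts on the factors $r$ and $r+1$ by
\[ R(v_i\otimes v_j)=s^{-i-j}\sum_{k=0}^{i}q^{2(i-k)(j+k)+\binom k2}\begin{bmatrix}j+k\\ j\end{bmatrix}_q\ \prod_{t=j}^{j+k-1}(sq^{-t}-s^{-1}q^{t})\;v_{j+k}\otimes v_{i-k}. \]
This defines an action of $B_n$ that commutes with $E$ \cite[Section 2]{jk}. Let $V_{n,m}$ be the span of the vectors
\[ v_{\be}=s^{\sum_k ke_k}\,v_{e_1}\otimes\cdots\otimes v_{e_n}\qquad(\be\in E_{n+1,m}), \]
and let $\rho^V_{n,m}$ be the action in this basis. The space of \emph{null vectors} is $W_{n,m}=V_{n,m}\cap\ker E$.

Let $\A=\bigoplus_m\A_m$ be the graded $\K$-algebra with generators $Y_1,\dots,Y_n$ and relations
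\[ Y_lY_k=\tau\,Y_kY_l\qquad(k<l). \]
The monomials $Y^{\be}=Y_1^{e_1}\cdots Y_n^{e_n}$ form a basis. We regard $f=\sum f_{\be}v_{\be}\in V_{n,m}$ as the linear functional on $\A_m$ given by
\[ f(Y^{\be})=\tau^{\sum_k\binom{e_k}2}f_{\be}. \]
Then $B_n$ acts on $\A_m\otimes\K[s^{\pm1}]$ from the right by $f(G\cdot\beta)=(\beta f)(G)$.

For an interval $I=[i,j]$ of indices, let $\A_I$ be the subalgebra generated by the $Y_k$ with $k\in I$, and put
\[ S_I=Y_i+\dots+Y_j,\qquad \delta_I=\sigma_i\cdots\sigma_{j-1},\qquad S=S_{[1,n]}. \]
Comparing degrees in $Y_r$ gives the following fact.
\begin{enumerate}
\item[(B)] For each $r\in I$, the elements $S_I^kP$ form a basis of $\A_I$, where $k\geq0$ and $P$ runs over the monomials of $\A_I$ that do not involve $Y_r$.
\end{enumerate}
For a monomial $P$, let $P^+$ be the monomial obtained by raising every index by one.

\begin{lemma}\label{lem:R}\leavevmode
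\begin{enumerate}
\item $W_{n,m}$ consists of the functionals that vanish on $S\A_{m-1}$. Moreover $(SG)\cdot\beta=S(G\cdot\beta)$ for all $G$ and $\beta$.
\item Let $I=[i,j]$, $g\in\A_{[1,i-1]}$ and $h\in\A_{[j+1,n]}$, and let $P$ be a monomial in $Y_i,\dots,Y_{j-1}$. Then
\begin{equation}\label{eq:rule}
(g\,S_I^k\,P^+\,h)\cdot\delta_I=x^{\deg P}\,g\,S_I^k\,P\,h .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\epsilon_k$ be the $k$-th unit vector. From
\[ Ev_{\be}=s^n\sum_{k:\,e_k>0}\tau^{-\sum_{l>k}e_l}\,v_{\be-\epsilon_k},\qquad Y_kY^{\be}=\tau^{\sum_{l<k}e_l}\,Y^{\be+\epsilon_k} \]
we get $(Ef)(G)=s^n\tau^{1-m}f(SG)$ for $G\in\A_{m-1}$. Since $E$ commutes with $B_n$, this proves (1).

In (2) only the tensor factors indexed by $I$ are involved, so we may take $I=[1,n]$. By (1) we may take $k=0$. A term with first factor $v_0$ occurs in $R(v_l\otimes v_{l'})$ only for $l'=0$, and it is $s^{-l}v_0\otimes v_l$. In the basis $v_{\be}$ this says that $\sigma_r$ replaces $Y_{r+1}^l$ by $x^lY_r^l$ in any monomial that does not involve $Y_r$. Apply $\sigma_1,\dots,\sigma_{n-1}$ to $P^+$ in turn.
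\end{proof}

By (B), the case $I=\{i,i+1\}$ of \eqref{eq:rule} determines the action of $\sigma_i$. In particular $s$ occurs only through $x$.

Call a functional \emph{constant} if its values on $\A_m$ lie in $\K$. The $v_{\be}$ are constant. By (B), a null vector may be prescribed freely on the monomials that omit one given variable, and it is constant if the prescribed values are. So $W_{n,m}$ has rank $|E_{n,m}|$ and has a basis of constant vectors, for instance the basis of \cite{ito}, which prescribes the coordinates with $e_1=0$. We write $\rho^W_{n,m}$ for the action in such a basis. Two constant bases differ by a matrix over $\K$, so $m_x$ and $M_x$ do not depend on the choice.

\subsection{Comparison with Lawrence's representation}

\begin{proposition}\label{prop:compare}
$L_{n,m}$ is the action of $B_n$ on $W_{n,m}$ in a constant basis.
\end{proposition}
\begin{proof}
Call a sequence of intervals $(I_1,\dots,I_m)$ \emph{admissible} if, for $\mu<\nu$, the interval $I_\mu$ either contains $I_\nu$ or lies entirely to its left. Such a sequence defines a noodle $N(I_1,\dots,I_m)$. Its $\mu$-th arc rises from the lower half of $\partial D$, passes from left to right over the punctures indexed by $I_\mu$, and descends to $\partial D$ again. It encloses the later arcs with $I_\nu\subset I_\mu$. The handles are disjoint arcs in the upper half-disc, and end where the rising parts cross the real axis.

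For $F\in H_m^{\mathrm{lf}}(\tC)$ let $f_F\in V_{n,m}$ be the functional such that
\begin{equation}\label{eq:noodle}
f_F(S_{I_1}\cdots S_{I_m})=\langle N(I_1,\dots,I_m),F\rangle
\end{equation}
for all admissible sequences of singletons. We claim that \eqref{eq:noodle} then holds for every admissible sequence. We use induction on $\sum|I_\mu|$.

Let $I_\mu$ be the last interval that is not a singleton. Push its arc down to $\partial D$ between consecutive punctures. The noodle becomes a sum of noodles indexed by $k\in I_\mu$, in which this arc surrounds only $p_k$. Let $r$ be the number of $\nu>\mu$ with $I_\nu=\{l\}$ and $l<k$. The $\mu$-th handle of the $k$-th summand passes from left to right over the ends of these $r$ handles. By the handle rule, this summand is $(-\st)^r=\tau^{-r}$ times the noodle of the reordered, admissible sequence. So its pairing with $F$ acquires the factor $\tau^r$. The same factor arises in $\A$ when $Y_k$ is moved past these $r$ variables. This proves the claim.

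If $I_1=[1,n]$, the first arc can be pushed into $\partial D$. Hence $f_F\in W_{n,m}$.

Next let $I=\{i,i+1\}$, and let $N$ and $N'$ be the noodles of $gS_I^kY_i^lh$ and $gS_I^kY_{i+1}^lh$, with monomials $g,h$ as in \eqref{eq:rule}. The twist $\sigma_i$ slides the $i$-th puncture underneath the next one. It carries the $l$ small arcs of $N$ to those of $N'$, without rotating them, and fixes the other arcs. Each of their $l$ handles now passes under $p_i$ instead of over it. Hence $\sigma_iN=x^lN'$, and $\langle N',\sigma_iF\rangle=x^l\langle N,F\rangle$. This is the rule \eqref{eq:rule}, so $F\mapsto f_F$ is $B_n$-equivariant.

Finally take $F=\bF_{\bd}$. All tines, noodle arcs and handles avoid the vertical segments running down from the punctures. So $\sq$ does not occur in the pairings, and $f_F$ is constant. The arc of $[1,k]$ meets only the tines from $p_k$ to $p_{k+1}$, once each. Hence $f_F(S_{[1,n-1]}^{e_{n-1}}\cdots S_{[1,1]}^{e_1})$ vanishes for $\be\neq\bd$. For $\be=\bd$ it is, up to an overall sign, a sum of $\prod_k e_k!$ powers of $-\st$ by the handle rule, so it is non-zero. Thus the $|E_{n,m}|$ constant vectors $f_{\bF_{\bd}}$ are independent, and form a basis.
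\end{proof}

\section{The dual Garside length formula}\label{sec:proof}

\subsection{Primary calculations}

\begin{lemma}\label{lem:band}
On $W_{n,m}$ the following hold.
\begin{enumerate}
\item $\delta$ acts as $x^m\varrho$, where $\varrho$ is an invertible matrix over $\K$. It is determined by $(\varrho f)(P^+)=f(P)$ for the monomials $P$ in $Y_1,\dots,Y_{n-1}$.
\item A dual-positive braid $\gamma$ acts by a matrix over $\K[x]$. We denote the value of this matrix at $x=0$ by $\gamma_0$.
\item Let $a=a_{in}$, $I=[1,i]$ and $J=[i+1,n]$, and let $f,f'$ be constant null vectors. Suppose that $f'$ vanishes on $S_I\A_{m-1}$ and $S_J\A_{m-1}$, and agrees with $f$ on the monomials that involve neither $Y_i$ nor $Y_n$. Then $a_0f=f'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:rule} and (B). By (B), the elements
\[ G=S_I^k\,P\,S_J^l\,Q \]
of degree $m$ form a basis of $\A_m$, where $P\in\A_I$ and $Q\in\A_J$ are monomials that involve neither $Y_i$ nor $Y_n$. Put $G'=S_I^kP^+S_J^lQ^+$. By \eqref{eq:rule}, $G'\cdot\delta_I\delta_J=x^{m-k-l}G$. Since $\delta=\delta_I\sigma_i\delta_J=\delta_I\delta_J\,a$, we obtain
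\[ (af)(G)=x^{k+l-m}(\delta f)(G')=x^{k+l}(\varrho f)(G'). \]
So $a$ acts polynomially. Every band generator is conjugate to some $a_{in}$ by a power of $\delta$, and (2) follows from (1).

At $x=0$, the right side is $0$ if $k+l>0$, and is $f(G)$ if $k=l=0$. These are also the values of $f'(G)$, because $S_J$ commutes with $S_I^kP$ up to a power of $\tau$.
\end{proof}

A symmetry reduces the supremum to the infimum. Let $\beta\mapsto\beta^*$ be the automorphism $\sigma_i\mapsto\sigma_{n-i}^{-1}$ of $B_n$.

\begin{lemma}\label{lem:mirror}
We have $\sup\beta=-\inf\beta^*$. Moreover $M_x(\rho(\beta))=-m_x(\rho(\beta^*))$ for both $\rho=\rho^V_{n,m}$ and $\rho=\rho^W_{n,m}$.
\end{lemma}
\begin{proof}
The first claim holds because $\delta^*=\delta^{-1}$ and $a_{ij}^*=a_{n+1-j,\,n+1-i}^{-1}$. The substitution $Y_k\mapsto Y_{n+1-k}$, $q\mapsto q^{-1}$, $x\mapsto x^{-1}$ defines a ring automorphism $\iota$ of $\A[x^{\pm1}]$ that fixes $S$. Applying it to \eqref{eq:rule} with $I=\{i,i+1\}$ gives $\iota(G\cdot\sigma_i)=\iota(G)\cdot\sigma_{n-i}^{-1}$. So, in a suitable constant basis, the matrix of $\beta^*$ is that of $\beta$ with $q$ and $x$ inverted.
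\end{proof}

\subsection{Chord diagrams}

A \emph{diagram} consists of the following data:
\begin{itemize}
\item a finite set $Z\subset\R$, divided into possibly empty \emph{lanes} $Z_1<\dots<Z_n$;
\item an involution $z\mapsto\bar z$ such that $z$ and $\bar z$ always lie in different lanes;
\item a function $w\colon Z\times Z\to\Z$, with $w(u,u)$ abbreviated to $w(u)$, such that for all $z,u\in Z$
\end{itemize}
\begin{align*}
&\text{(D1)}\quad w(z,u)-w(u,z)=\sgn(z-u),\\
&\text{(D2)}\quad w(\bar z,u)=w(z,u),\\
&\text{(D3)}\quad w(z,u)\geq w(u).
\end{align*}
The pair $\{z,\bar z\}$ is a \emph{chord}. Its \emph{type} is the pair of indices of the lanes it joins. For every type there is a diagram with a single chord $z<\bar z$ of that type: take $w(\cdot,z)=1$ and $w(\cdot,\bar z)=0$.

By (D2) and (D1), $w(u,z)=w(z,\bar u)+\sgn(\bar u-z)$. Taking $z=u$, and then using (D3), we get
\begin{gather}
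w(u)=w(\bar u)+\sgn(\bar u-u),\label{eq:parity}\\
w(u,z)\geq w(u)\quad\text{if $z$ and $u$ lie on the same side of $\bar u$.}\label{eq:side}
\end{gather}

For any indices $k_1,\dots,k_m$, in any order, put
\begin{equation}\label{eq:fZ}
f_Z(Y_{k_1}\cdots Y_{k_m})=\sum_{z_1\in Z_{k_1},\,\dots,\,z_m\in Z_{k_m}}(-1)^{\sum_\mu w(z_\mu)}\;\tau^{\sum_{\mu<\nu}w(z_\mu,z_\nu)}.
\end{equation}
By (D1) this respects the relations of $\A$, so it defines a constant functional. Replacing $z_1$ by $\bar z_1$ changes the sign of a term, by \eqref{eq:parity}, and keeps its exponent, by (D2). Hence
\begin{equation}\label{eq:null}
f_Z(S_I\A_{m-1})=0\quad\text{if no chord joins a lane in $I$ to a lane outside $I$.}
\end{equation}
In particular $f_Z\in W_{n,m}$. The next lemma is the only place where $m\geq2$ is needed.

\begin{lemma}\label{lem:nonzero}
If $Z$ is not empty, then $f_Z\neq0$.
\end{lemma}
\begin{proof}
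Choose a non-empty lane $Z_k$, and let $\lambda$ be the minimum of $w(z)$ on it. By (D3) and \eqref{eq:side},
\[ w(z,u)\geq\max\{w(z),w(u)\}\geq\lambda\qquad(z,u\in Z_k). \]
So every term of $f_Z(Y_k^m)$ has exponent at least $\binom m2\lambda$. Since $m\geq2$, equality forces $w(z_\mu)=\lambda$ for all $\mu$. The terms with this exponent therefore all have the sign $(-1)^{m\lambda}$. There is at least one of them, with $z_1=\dots=z_m$.
\end{proof}

\begin{lemma}\label{lem:cut}
For every diagram $Z$ and band generator $a$, there is a diagram $Z'$ with $a_0f_Z=f_{Z'}$. Its set of chord types is the union of the sets $a[c]$ over the chord types $c$ of $Z$.
\end{lemma}
\begin{proof}
First we rotate. Add $2$ to $w(z,u)$ whenever $u\in Z_n$, translate the lane $Z_n$ to the far left, and renumber the lanes. This operation is invertible, preserves (D1)--(D3), and raises the indices of all types by one. By Lemma \ref{lem:band}(1) it turns $f_Z$ into $\varrho f_Z$. So we may assume that $a=a_{in}$.

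Divide $Z$ into two \emph{halves}, the lanes in $I=[1,i]$ and the lanes in $J=[i+1,n]$. We cut each chord that joins the two halves, as follows. For each endpoint $u$ of such a chord, add a new point $u^*$ at the right end of the half containing $u$, in lane $i$ or lane $n$. Within each half, arrange the new points so that $u\mapsto u^*$ reverses order. Pair $u$ with $u^*$, and keep the uncut chords. Extend $w$ in the way forced by (D1) and (D2):
\begin{align*}
w(z,u^*)&=w(u,z)+\sgn(z-u^*)&&\text{for old points $z$},\\
w(u^*,y)&=w(u,y)&&\text{for all points $y$}.
\end{align*}
We check the axioms.

(D1) needs checking only for two new points. We have
\[ w(z^*,u^*)-w(u^*,z^*)=\sgn(u-z)+\sgn(z-u^*)+\sgn(z^*-u). \]
If $z$ and $u$ lie in the same half, the last two terms cancel. Otherwise the first two cancel. In both cases the remaining term equals $\sgn(z^*-u^*)$.

(D2) needs checking only for $w(z,u^*)$ with $\{z,\bar z\}$ uncut. One of the old endpoints $u,\bar u$, call it $y$, lies in the half not containing $z$. Then
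\[ w(z,u^*)=w(z,y)+\sgn(y-z)+\sgn(z-u^*), \]
and no term changes when $z$ is replaced by $\bar z$.

(D3) needs checking only for $w(z,u^*)$ with $z$ old. Note that $w(u^*)=w(u)-1$. If $u<z<u^*$, then $z$ lies in the half of $u$, so $w(z,u^*)=w(u,z)-1\geq w(u)-1$ by \eqref{eq:side}. For every other $z$,
\[ w(z,u^*)=w(z,u)+\sgn(u-z)+\sgn(z-u^*)\geq w(z,u)-1\geq w(u)-1. \]

Finally delete the chords $\{u,u^*\}$ that lie within lane $i$ or within lane $n$. The result is a diagram $Z'$ with the stated types. None of its chords joins the two halves, and it agrees with $Z$ outside the lanes $i$ and $n$. By \eqref{eq:null} and Lemma \ref{lem:band}(3), $a_0f_Z=f_{Z'}$.
\end{proof}

\begin{proposition}\label{prop:main}
For every $\beta\in B_n$,
\[ m_x(\rho^W_{n,m}(\beta))=m\inf\beta,\qquad M_x(\rho^W_{n,m}(\beta))=m\sup\beta. \]
\end{proposition}
\begin{proof}
We claim that \emph{if $\gamma$ is dual-positive, $a_c\not\preccurlyeq\gamma$, and $Z$ has a chord of type $c$, then $\gamma_0f_Z\neq0$.} We use induction on the number of band generators in $\gamma$. For $\gamma=1$ this is Lemma \ref{lem:nonzero}. Let $\gamma=\gamma'a$. By Lemma \ref{lem:divide} there is $d\in a[c]$ with $a_d\not\preccurlyeq\gamma'$. By Lemma \ref{lem:cut}, $a_0f_Z=f_{Z'}$ for a diagram $Z'$ with a chord of type $d$. So $\gamma_0f_Z=\gamma'_0f_{Z'}\neq0$.

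Now write $\beta=\gamma\delta^k$ with $k=\inf\beta$. Then $\gamma$ is dual-positive and $\delta\not\preccurlyeq\gamma$. By Proposition \ref{prop:bkl}(2), $a_c\not\preccurlyeq\gamma$ for some $c$, so $\gamma_0\neq0$ by the claim. Since $\rho^W_{n,m}(\beta)=x^{mk}\rho^W_{n,m}(\gamma)\varrho^k$, the first formula follows. Lemma \ref{lem:mirror} gives the second.
\end{proof}

\subsection{The formula for Lawrence's representation}

\begin{theorem}\label{thm:L}
For $m\geq2$ and $\beta\in B_n$,
\begin{enumerate}
\item $m\sup\beta=-m_{\sq}(L_{n,m}(\beta))$,
\item $m\inf\beta=-M_{\sq}(L_{n,m}(\beta))$,
\item $m\,l(\beta)=\max\{0,-m_{\sq}(L_{n,m}(\beta))\}-\min\{0,-M_{\sq}(L_{n,m}(\beta))\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\sq=x^{-1}$, this follows from Propositions \ref{prop:compare}, \ref{prop:main} and \ref{prop:bkl}(3).
\end{proof}

\subsection{The formula for the quantum representation}

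\begin{theorem}\label{thm:Q}
For $m\geq2$ and $\beta\in B_n$,
\begin{enumerate}
\item $-2m\max\{\sup\beta,0\}=m_s(\rho^V_{n,m}(\beta))$,
\item $-2m\min\{\inf\beta,0\}=M_s(\rho^V_{n,m}(\beta))$,
\item $2m\,l(\beta)=\max\{0,-m_s(\rho^V_{n,m}(\beta))\}-\min\{0,-M_s(\rho^V_{n,m}(\beta))\}$.
\end{enumerate}
For $\rho^W_{n,m}$ the same formulae hold with $\sup\beta$ and $\inf\beta$ in place of their truncations.
\end{theorem}
\begin{proof}
As $x=s^{-2}$, the statement about $\rho^W_{n,m}$ is Proposition \ref{prop:main}. Write $\beta=\gamma\delta^k$ with $k=\inf\beta$. By Lemma \ref{lem:mirror} and Proposition \ref{prop:bkl}(3), it remains to show that
\[ m_x(\rho^V_{n,m}(\beta))=m\min\{k,0\}. \]

The left side is at most $mk$, because the submodule $W_{n,m}$ has a constant basis. It is at most $0$, because $S^m\cdot\beta=S^m$ by Lemma \ref{lem:R}(1).

For the reverse inequality, restrict functionals in $n+1$ variables to the first $n$ variables. By (B), this is a $B_n$-isomorphism $W_{n+1,m}\to V_{n,m}$ that matches constant vectors. So $\rho^V_{n,m}(\gamma)$ is a matrix over $\K[x]$, by Lemma \ref{lem:band}(2) for $n+1$ strands. By \eqref{eq:rule}, the exponents of $x$ in $\rho^V_{n,m}(\delta)$ are at least $0$, and those in $\rho^V_{n,m}(\delta^{-1})$ are at least $-m$. Hence the left side is at least $m\min\{k,0\}$.
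\end{proof}

\begin{remark}\label{rem:correct}
These are Theorems 5.5 and 5.6 of the 2012 preprint of \cite{ito}, with two corrections. There, Theorem \ref{thm:L}(2) is printed without the minus sign, and Theorem \ref{thm:Q}(1) and (2) without the truncations. Both changes are forced by $\beta=\delta^{\pm1}$. Indeed, $L_{n,m}(\delta)$ is $\sq^{-m}$ times a matrix free of $\sq$. Also, every braid fixes $S^m$, so $m_s(\rho^V_{n,m}(\beta))\leq0\leq M_s(\rho^V_{n,m}(\beta))$ for every $\beta$. The length formulae (3) are unchanged.
\end{remark}

\end{document}
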